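# A short proof of the sharp blow-up profile for $u_t=\Delta u+f(u)$ by a variance inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chabi recently determined the space-time blow-up profile of radially decreasing solutions of $u_t=\Delta u+f(u)$ for a class of nonlinearities that may grow arbitrarily fast. We give a short proof under weaker hypotheses. Let $G(u)=\int_u^\infty d\xi/f(\xi)$. The Gaussian variance of $G(u)/(T-t)$ satisfies a differential inequality with a sharp constant, and this replaces the center manifold analysis. The linear heat equation then carries the estimate up to the blow-up time.

## 1. Introduction

Let $f\in C^1([0,\infty))$ be positive on $(0,\infty)$, with $f(X)\to\infty$ as $X\to\infty$. Assume that $f$ is $C^2$ and $f/\log f$ is convex for large $X$, and that

$$
G(X):=\int_X^\infty\frac{d\xi}{f(\xi)}<\infty,\qquad \lim_{X\to\infty}f'(X)G(X)=q\in[1,\infty).
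$$

Let $u_0\in L^\infty(\mathbb R^n)$ be nonnegative, radial, nonincreasing in $r=|x|$ and nonconstant. Let $u$ be the maximal classical solution of

$$u_t=\Delta u+f(u)\quad\text{in }\mathbb R^n\times(0,T),\qquad u(\cdot,0)=u_0,$$

and suppose that $T<\infty$.

**Theorem.** *Assume one of the following:*

- **(H1)** $u_t\ge0$;
- **(H2)** $q>q_S:=\max\{1,(n+2)/4\}$.

*Then, as $(x,t)\to(0,T)$,*

$$
G(u(x,t))=(1+o(1))\Big(T-t+\frac{|x|^2}{4q\,|\log|x|^2|}\Big), \tag{1}
$$

*and consequently*

$$
u(x,t)=(1+o(1))\,G^{-1}\Big(T-t+\frac{|x|^2}{4q\,|\log|x|^2|}\Big). \tag{2}
$$

Condition (H2) says that $q>1$ and that $p=q/(q-1)$ is below the Sobolev exponent $p_S=(n+2)/(n-2)_+$.

### Previous results

For $f=u^p$ and $f=e^u$, the logarithmic profile goes back to Filippas–Kohn [FK], Herrero–Velázquez [HV], Velázquez [V] and Bebernes–Bricher [BB]. Souplet [S1] gave a simplified proof for radially decreasing solutions with $f=u^p$. His method was extended to $u^pL(u)$ by Chabi–Souplet [CS] and to $e^uL(e^u)$ by Chabi [C2], for suitable slowly varying $L$.

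The most general result is Chabi's [C3, Theorem 2.1]. It states (2) under our hypotheses together with the rate condition

$$f'G=q+o(|\log G|^{-\alpha})\quad\text{for some }\alpha>1/2. \tag{3}$$

(In [C3], positivity of $f$ on $(0,\infty)$ follows from the assumption that $G(X)$ is finite for all $X>0$.) Rate conditions of this kind also appear in the results on convergence to the ODE solution in [C1] and [FII].

To my knowledge, the simplest earlier route is that of [S1, CS, C2, C3]. For general $f$ it has four parts:

1. a type I bound [FM, S2], gradient estimates and a perturbed Giga–Kohn energy;
2. two maximum principle arguments, for single-point blow-up and for the upper bound on $u$;
3. a center manifold type analysis [CS, Section 6], which is the long and technical part;
4. comparison with a nonlinear subsolution, for the lower bound on $u$.

### What is new

We work throughout with $v=G(u)$, a change of unknown closely related to that of Fujishima–Ioku [FI]. The equation for $v$ is linear except for one gradient term, which has a sign. This simplifies the proof as follows.

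- Part 3 is replaced by one $L^2$ computation (Section 4). This is the main new idea. The sign makes estimates of the nonlinear term at large distances unnecessary, and we never have to decide which spectral mode dominates.
- Part 4 is replaced by Duhamel's formula for the linear heat equation (Section 5).
- In part 1, the energy is applied only to blow-up limits, which solve an exactly scale-invariant equation. No error terms arise.
- In part 2, a caloric cutoff makes one maximum principle argument suffice. The same argument gives the type I bound under (H1).

The theorem is also stronger than [C3, Theorem 2.1] in two ways. First, (3) is not needed. For example, $f(X)=X^p\exp((\log X)^{3/4})$ for large $X$ is now allowed. Second, when $q=1$ the function $G^{-1}$ is slowly varying, so (2) does not detect the constant $4q$, whereas (1) does. For $f=e^uL(e^u)$, an equivalent of (1) is in [C2].

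No statement of [C3] is used below. In particular we avoid its Lemma 4.2, whose inequality $f((1-\varepsilon)X)\ge e^{-C\varepsilon}f(X)$ fails for $f=e^X$.

### Results quoted

We use standard parabolic theory (see [QS]) and the Hermite expansion. Under (H2) only, we also use two classical Liouville theorems for the pure power with $1<p<p_S$. The earlier proofs rely on these or on stronger versions.

- **(L1)** [PQ] The equation $w_t=\Delta w+w^p$ has no positive, bounded, radial classical solution on $\mathbb R^n\times\mathbb R$.
- **(L2)** [GK, Theorem 1] Every bounded solution of $\Delta w-\frac12y\cdot\nabla w-\frac{w}{p-1}+|w|^{p-1}w=0$ on $\mathbb R^n$ is constant.

## 2. The function $v=G(u)$

The positive constants $c,C$ may depend on $u$ and $f$. By standard theory, $u\ge0$ is radial, $u_r\le0$, and $u(0,t)\to\infty$ as $t\to T$. Also $u,\nabla u,D^2u,u_t$ are bounded on $\mathbb R^n\times I$ for each compact $I\subset(0,T)$. L'Hôpital's rule gives

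$$
\frac{\log f(X)}{|\log G(X)|}\to q,\qquad \frac{f(X)G(X)}{X}\to q-1\qquad(X\to\infty). \tag{4}
$$

Fix $M$ such that, on $[M,\infty)$, we have $f\in C^2$, $f'>0$, $\log f\ge4$ and $(f/\log f)''\ge0$. **On $[0,M]$ we replace $G$ by its second-order Taylor polynomial at $M$.** Then $G\in C^2([0,\infty))$ is positive and bounded, and $G'<0<G''$. This does not affect the theorem, since Lemma 3 will show that $u\to\infty$ as $(x,t)\to(0,T)$.

The function $v=G(u)$ is positive, bounded and radially nondecreasing. It is subcaloric, because $v_t-\Delta v=G'(u)f(u)-G''(u)|\nabla u|^2\le0$. We write this equation as

$$
v_t-\Delta v=-1-k|\nabla v|^2+g,\qquad k=\frac{G''(u)}{G'(u)^2},\quad g=1+G'(u)f(u). \tag{5}
$$

Where $u\ge M$ we have $g=0$ and $kv=f'(u)G(u)$. Hence

$$
0\le kv\le C,\qquad kv\to q\ \text{ as }v\to0,\qquad |g|\le Cv. \tag{6}
$$

Put $m(t)=v(0,t)=\min v(\cdot,t)$, extended continuously by $m(T)=0$. Evaluating (5) at $x=0$ gives

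$$m'(t)\ge-1\quad\text{for $t$ near $T$}. \tag{7}$$

The next lemma uses the method of Friedman–McLeod [FM]. The function $\phi$ used for (a) is that of [S1, CS], which refines a choice of Galaktionov and Posashkov.

**Lemma 1.**

(a) *For each $\varepsilon>0$ there is $\delta>0$ such that*
$$v_r\ge\frac{(1-\varepsilon)\,r}{2q\,|\log v|}\qquad\text{wherever } r,\ T-t,\ v<\delta.$$

(b) *Under (H1), $m(t)\ge c(T-t)$ for $t$ near $T$.*

*Proof.* For (a) let $z=-u_r/r$ and $d=n+2$. For (b) let $z=u_t$ and $d=n$. Regard radial functions as functions on $\mathbb R^d$, with Laplacian $\Delta_d$. In both cases $z\ge0$ and

$$z_t-\Delta_dz=f'(u)z,\qquad u_t-\Delta_du=f(u)+(d-n)z.$$

The first equation holds in the strong sense, and classically where $u>M$. In (a), the singularity at $r=0$ is removable because $z$ is locally bounded and $d\ge3$.

We have $z(\cdot,t_1)\not\equiv0$ for some $t_1<T/2$. In (a) this is because $u_0$ is nonconstant, and in (b) because $u$ is not stationary. Since $f'$ is bounded below, $z(t)\ge e^{-C(t-t_1)}e^{(t-t_1)\Delta_d}z(t_1)$. Thus

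$$z\ge c_0>0\quad\text{for } r\le1,\ T/2\le t<T.$$

Fix $t_0\in[T/2,T)$ with $u(0,t)>M$ for $t\ge t_0$. Let $\eta=e^{-\nu(t-t_0)}\eta_1(r)$, where $\eta_1$ is the first Dirichlet eigenfunction of the unit ball of $\mathbb R^d$, with eigenvalue $\nu$ and $\eta_1(0)=1$. Then $\eta$ is caloric, $0\le\eta\le1$ and $\eta_r\le0$. Suppose that $\phi\in C^2([M,\infty))$ satisfies

$$
\phi,\phi',\phi''\ge0,\qquad f\phi'-f'\phi+(d-n)\phi\phi'\le0,\qquad \phi(u(0,t_0))\le c_0. \tag{8}
$$

On $\Sigma=\{r<1,\ t_0<t<T,\ u>M\}$, the function $J=z-\eta\phi(u)$ satisfies

$$
\begin{aligned}
J_t-\Delta_dJ-f'J&=-\eta\big[f\phi'-f'\phi+(d-n)\phi'z\big]+\eta\phi''u_r^2+2\phi'\eta_ru_r\\
&\ge-(d-n)\eta\phi'\,(z-\phi)\ \ge\ -(d-n)\eta\phi'J .
\end{aligned}
$$

Also $J\ge0$ on the parts of $\partial\Sigma$ where $r=1$, $t=t_0$ or $u=M$. The coefficients are bounded for $t$ away from $T$, so the maximum principle gives $z\ge\eta\phi(u)$ in $\Sigma$.

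For (a), take $\phi=f/(2\ell)$ with $\ell=A+\log f$ and $A\ge0$. Then

$$
\phi'=\frac{(\ell-1)f'}{2\ell^2},\qquad f\phi'-f'\phi+2\phi\phi'=-\frac{ff'}{2\ell^3},\qquad
\phi''\ge0\iff\frac{ff''}{f'^2}\ge\frac{\ell-2}{\ell(\ell-1)} .
$$

The last inequality holds for $A=0$ by hypothesis. Its right side decreases for $\ell\ge4$, so it holds for all $A\ge0$. Thus (8) holds for large $A$, and

$$v_r=\frac{rz}{f(u)}\ge\frac{\eta\,r}{2(A+\log f(u))}\quad\text{in }\Sigma .$$

Choose $t_0$ with $\eta(0,T)>1-\varepsilon$, then $A$, and then $\delta$ using (4). This proves (a).

The same inequality shows that $f''>0$ on $[M,\infty)$. So for (b), the function $\phi=cf$ satisfies (8) if $c$ is small. We get $-m'(t)=u_t(0,t)/f(u(0,t))\ge ce^{-\nu T}$, and integrate up to $T$. ∎

## 3. Convergence to the ODE solution

Let $\Psi(\xi)=\int_\xi^1\sigma^{-q}\,d\sigma$. This is a decreasing bijection from $(0,\infty)$ onto $\mathbb R$ if $q=1$, and onto $(-\frac1{q-1},\infty)$ if $q>1$. The scale-invariant version of (5) is

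$$
V_t-\Delta V=-1-q\frac{|\nabla V|^2}{V},\qquad\text{or equivalently}\qquad(\partial_t-\Delta)\Psi(V)=V^{-q}. \tag{9}
$$

If $q>1$ and $p=q/(q-1)$, then (9) says that $w=((q-1)/V)^{q-1}$ solves $w_t=\Delta w+w^p$.

From now on we assume (H1) or (H2).

**Lemma 2.** *Let $t_j\le T$ and $\lambda_j>0$ satisfy $t_j\to T$, $\lambda_j\to0$ and $m(t_j)\le\lambda_j$. Put*

$$V_j(x,t)=\lambda_j^{-1}\,v(\sqrt{\lambda_j}\,x,\ t_j+\lambda_jt).$$

*Let $I=(-\infty,0)$; if $q>1$, we also allow $I=\mathbb R$. Suppose that on each compact interval $I'\subset I$, for large $j$, the functions $V_j(0,\cdot)$ are defined and have a common positive lower bound. Then a subsequence of $V_j$ converges locally uniformly on $\mathbb R^n\times I$ to a smooth positive solution of (9).*

*Proof.* Let $F=f\circ G^{-1}$. As $\xi\to0$ we have $\xi F'(\xi)/F(\xi)\to-q$. Hence $F(\lambda_j\xi)/F(\lambda_j)\to\xi^{-q}$, and by integration

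$$\Psi_j(\xi):=\frac{G^{-1}(\lambda_j\xi)-G^{-1}(\lambda_j)}{\lambda_jF(\lambda_j)}\to\Psi(\xi).$$

Both limits are locally uniform on $(0,\infty)$. The function $U_j=\Psi_j(V_j)$ is an affine rescaling of $u$, so

$$(\partial_t-\Delta)U_j=F(\lambda_jV_j)/F(\lambda_j). \tag{10}$$

On $\mathbb R^n\times I'$ we have $V_j\ge c$. Therefore $U_j\le C$ there, and the right side of (10) lies in $[0,C]$. By (7), $V_j(0,t)\le1+|t|$ for $t<0$ and large $j$. We bound $U_j$ from below as follows.

- If $q>1$, then $u\ge0$ and (4) give $U_j\ge-\frac1{q-1}-o(1)$.
- If $q=1$, then (H1) holds, so $-\Delta U_j\le C$. By radial symmetry, $U_j(x,t)\ge U_j(0,t)-C|x|^2\ge-C(1+|x|^2)$.

By interior estimates, a subsequence of $U_j$ converges locally uniformly to a supercaloric function $U$. If $q>1$, then $U\ge-\frac1{q-1}$, with strict inequality at $(0,t)$ for every $t<0$. By the strong maximum principle the inequality is strict everywhere.

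So in both cases $U$ takes its values in the range of $\Psi$. It follows that $V_j=\Psi_j^{-1}(U_j)\to V:=\Psi^{-1}(U)$ locally uniformly. Passing to the limit in (10) gives (9), and $V$ is smooth by parabolic regularity. ∎

**Lemma 3.** *For $t$ near $T$ and all $x$,*

$$c(T-t)\le v(x,t)\le C(T-t+|x|^2). \tag{11}$$

*Proof.* Under (H1), the lower bound is Lemma 1(b). Under (H2) we use a doubling argument, as in [PQS]. Suppose that $m(\tau_j)/(T-\tau_j)\to0$ for some $\tau_j\to T$. Let $\delta_j(t)=\frac12(T-\tau_j)-|t-\tau_j|$, and let $t_j$ maximize $\delta_j/m$ on the interval $\{\delta_j\ge0\}$. The maximum value $R_j$ tends to $\infty$.

Put $\lambda_j=m(t_j)$. For $|t|\le R_j/2$ we have $\delta_j(t_j+\lambda_jt)\ge\delta_j(t_j)/2$, and hence $m(t_j+\lambda_jt)\ge\lambda_j/2$. Lemma 2 then gives a radial solution $V\ge1/2$ of (9) on $\mathbb R^n\times\mathbb R$. This contradicts (L1).

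By the lower bound, Lemma 2 applies with $t_j=T$, $I=(-\infty,0)$ and any $\lambda_j\to0$. It shows that $v\le C(T-t)$ in the region $|x|^2\le4n(T-t)$, for $t$ in some interval $[t_0,T)$.

Outside this region, compare the bounded subcaloric function $v$ with the caloric function $C_1(|x|^2-2n(T-t))$. The latter is at least $2nC_1(T-t)$ there. For large $C_1$ it therefore dominates $v$ on the lateral boundary and at $t=t_0$, and hence throughout. ∎

We now pass to similarity variables:

$$y=\frac{x}{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad W(y,s)=\frac{v(x,t)}{T-t}.$$

By (11), $c\le W\le C(1+|y|^2)$ for large $s$. Let $\mathcal L=\Delta-\frac12y\cdot\nabla$, and let $d\gamma=(4\pi)^{-n/2}e^{-|y|^2/4}dy$. Then $\gamma$ is a probability measure, and $\int\psi\,\mathcal L\chi\,d\gamma=-\int\nabla\psi\cdot\nabla\chi\,d\gamma$.

**Proposition 4.** *As $s\to\infty$, $W(\cdot,s)\to1$ locally uniformly.*

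*Proof.* Let $\Omega$ be the set of locally uniform limits on $\mathbb R^n\times\mathbb R$ of sequences $W(y,s+s_j)$ with $s_j\to\infty$. By Lemma 2 with $t_j=T$ and $\lambda_j=e^{-s_j}$, every such sequence has a convergent subsequence. So $\Omega$ is nonempty, compact, and invariant under translations in $s$.

Each $Y\in\Omega$ is radial and satisfies $c\le Y\le C(1+|y|^2)$. The function $V=|t|\,Y(x/\sqrt{|t|},-\log|t|)$ solves (9) for $t<0$, which means that

$$\partial_s\Psi(Y)=\mathcal L\Psi(Y)+(1-Y)Y^{-q}.$$

Apply interior estimates on unit cylinders to the second form of (9). They show that each derivative of $Y$ grows at most polynomially in $y$, uniformly over $\Omega$. Hence the Giga–Kohn energy

$$E(Y,s)=\int\Big(\frac12|\nabla\Psi(Y)|^2+\int_1^{Y}(1-\xi)\xi^{-2q}\,d\xi\Big)\,d\gamma$$

is continuous in $Y\in\Omega$, and

$$\partial_sE(Y,s)=-\int Y^{-2q}\,Y_s^2\,d\gamma .$$

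Let $Y$ maximize or minimize $E(\cdot,0)$ on $\Omega$. By translation invariance $\partial_sE(Y,0)=0$, so $Y_s(\cdot,0)=0$. Thus $\Phi=Y(\cdot,0)$, viewed as a function of $r=|y|$, solves

$$\Delta\Phi+h-1=q\,\Phi'^2/\Phi,\qquad\text{where } h=\Phi-\tfrac12r\Phi'. \tag{12}$$

We claim that $\Phi$ is constant. Under (H2), this is (L2) applied to the bounded function $((q-1)/\Phi)^{q-1}$.

Under (H1) we use the sign $h=-V_t(\cdot,-1)\ge0$, as in [C2]. Applying $\frac12r\partial_r$ to (12) gives $\mathcal Lh-2q\Phi'h'/\Phi=-qh(\Phi'/\Phi)^2$. Equivalently,

$$(\mu h')'=-q\mu h\,(\Phi'/\Phi)^2\le0,\qquad \mu=r^{n-1}e^{-r^2/4}\Phi^{-2q}. \tag{13}$$

Here $\mu$ is bounded and $\mu h'$ vanishes at $r=0$. If $\mu h'$ were negative somewhere, then $h'\le-c$ from that point on, contradicting $h\ge0$. So $h\equiv h(0)=\Phi(0)>0$, and (13) gives $\Phi'\equiv0$. This proves the claim.

By (12), $\Phi\equiv1$, so $E(Y,0)=0$. The maximum and minimum of $E(\cdot,0)$ on $\Omega$ are therefore both zero. Hence every $Y\in\Omega$ is a maximizer, and so $Y(\cdot,0)\equiv1$ for every $Y\in\Omega$. ∎

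## 4. The variance inequality

In this section, integrals over $\mathbb R^n$ are taken with respect to $\gamma$, the norm is that of $L^2(\gamma)$, and $s$ is large. Let $H=|y|^2-2n$. Then

$$\mathcal LH=-H,\qquad\int H=0,\qquad\|H\|^2=\int|y|^2H=8n.$$

If $\theta\in H^1(\gamma)$ is radial and orthogonal to $1$ and $H$, then

$$\|\theta\|^2\le\tfrac12\|\nabla\theta\|^2,\qquad\big\||y|\theta\big\|\le C\|\nabla\theta\|. \tag{14}$$

Indeed, such a $\theta$ is orthogonal to all polynomials of degree at most $3$, and Hermite polynomials of degree $j$ are eigenfunctions of $-\mathcal L$ with eigenvalue $j/2$. This gives the first inequality. The second follows from the first and the identity $\int|y|^2\theta^2=2n\int\theta^2+4\int\theta\,y\cdot\nabla\theta$.

**Proposition 5.** *As $s\to\infty$,*

$$\Big\|W(\cdot,s)-1-\frac{H}{4qs}\Big\|=o(1/s).$$

*Proof.* By (5),

$$W_s=\mathcal LW+W-1-K|\nabla W|^2+g,\qquad K=kv/W. \tag{15}$$

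By (6), (11) and Proposition 4,

$$0\le K\le C,\qquad K\to q\ \text{ pointwise},\qquad\|g\|\le Ce^{-s}.$$

As in [FK, HV], we use an orthogonal decomposition:

$$W=1+a(s)+\zeta,\qquad\zeta=b(s)H+\theta,\qquad\theta\perp1,H.$$

Put $N=\|\zeta\|$ and $D=\|\nabla\theta\|$. Then $N^2$ is the variance of $W$, and

$$N^2=b^2\|H\|^2+\|\theta\|^2,\qquad\|\nabla\zeta\|^2=b^2\|H\|^2+D^2. \tag{16}$$

By dominated convergence, $a,b,N\to0$. Since $W$ is radially nondecreasing, we have a one-sided bound on the whole space:

$$\inf_{y\in\mathbb R^n}\zeta(y,s)=W(0,s)-1-a(s)\to0. \tag{17}$$

*Step 1: a lower bound for $b$.* Integration by parts gives

$$8n\,b=\int WH=\int\nabla W\cdot\nabla H=2\int y\cdot\nabla W.$$

The last integrand is nonnegative. For fixed $y$ we have $|\log v|=s+o(1)$, so Lemma 1(a) gives $\liminf s\,y\cdot\nabla W\ge|y|^2/(2q)$. Since $\int|y|^2=2n$, Fatou's lemma yields

$$\liminf_{s\to\infty}s\,b(s)\ge\frac1{4q}. \tag{18}$$

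In particular $b>0$ and $N\ge c/s$.

*Step 2: the matching upper bound for $N$.* Multiply (15) by $\zeta$ and integrate. We have $|\int g\zeta|\le Ce^{-s}N=o(N^3)$, so (16) and (14) give

$$
-NN'=D^2-\|\theta\|^2+\int K\zeta|\nabla\zeta|^2-\int g\zeta\ \ge\ \tfrac12D^2+\int K\zeta|\nabla\zeta|^2-o(N^3).
$$

Expand $|\nabla\zeta|^2=|\nabla\theta|^2+4b\,y\cdot\nabla\theta+4b^2|y|^2$. The three resulting terms satisfy

$$
\begin{aligned}
\int K\zeta|\nabla\theta|^2&\ge-o(1)D^2,\\
4b\int K\zeta\,y\cdot\nabla\theta&\ge-Cb\,\big\||y|\zeta\big\|\,D\ \ge\ -Cb^2D-CbD^2,\\
4b^2\int K|y|^2(bH+\theta)&\ge(4q-o(1))\|H\|^2b^3-Cb^2D .
\end{aligned}
$$

The first line uses (17) and $0\le K\le C$. It is here that the sign of the nonlinear term matters. The second line uses (14). The third uses (14) and $\int K|y|^2H\to q\|H\|^2$.

Since $b\to0$ and $Cb^2D\le\frac18D^2+C'b^4$, we obtain

$$-NN'\ge\tfrac14D^2+(4q-o(1))\|H\|^2b^3-o(N^3).$$

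By (16) and the mean value theorem, $0\le N^3-\|H\|^3b^3\le\frac32N\|\theta\|^2=o(1)D^2$. This gives the **variance inequality**

$$
-NN'\ \ge\ \frac18D^2+\Big(\frac{4q}{\|H\|}-o(1)\Big)N^3. \tag{19}
$$

Thus $(1/N)'\ge4q/\|H\|-o(1)$, and so $\limsup sN\le\|H\|/(4q)$. Comparing this with (16) and (18), we conclude that

$$s\,b\to\frac1{4q},\qquad s\|\theta\|\to0.$$

*Step 3: the mean.* Integrating (15) gives $a'=a-\int K|\nabla\zeta|^2+\int g$. By (19), $\int_s^\infty D^2\,d\sigma\le4N(s)^2$. Since $a$ is bounded, it follows that

$$|a(s)|\le C\int_s^\infty e^{s-\sigma}\big(b(\sigma)^2+D(\sigma)^2+e^{-\sigma}\big)\,d\sigma\le Cs^{-2}.$$

Together with Step 2, this proves the proposition. ∎

## 5. Proof of the theorem

Let $\Lambda(\xi)=\xi/|\log\xi|$, with $\Lambda(0)=0$. This function is increasing on $[0,1)$, and $\Lambda'(\xi)\to0$ as $\xi\to0$. Put

$$Z=T-t+\frac{\Lambda(|x|^2)}{4q}.$$

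All limits below are taken as $(x,t)\to(0,T)$. By (11), $v\to0$. So $u>M$ near $(0,T)$, and (1) is the statement $v\sim Z$.

**Lower bound for $v$.** By Proposition 4, $m(t)\sim T-t$. For $x\ne0$ let $\omega=v(x,t)-m(t)$. Integrating Lemma 1(a) in $r$ gives

$$(1-o(1))\frac{|x|^2}{4q}\le\int_{m}^{m+\omega}|\log\xi|\,d\xi\le\int_0^\omega|\log\xi|\,d\xi=\omega(1+|\log\omega|).$$

Apply $\Lambda$ to both ends. Since $\Lambda(\omega(1+|\log\omega|))\sim\omega$ as $\omega\to0$, we get $\omega\ge(1-o(1))\Lambda(|x|^2)/(4q)$. Hence $v=m+\omega\ge(1-o(1))Z$.

**Upper bound for $v$.** By (5), (6) and (11),

$$(\partial_t-\Delta)\big(v-(T-t)\big)\le g\le C(T-t+|x|^2).$$

Given $(x,t)$, put

$$\sigma=|x|^2+2(T-t),\qquad s=|\log\sigma|,\qquad y=\frac x{\sqrt\sigma},\qquad\tau=1-\frac{T-t}\sigma .$$

Then $|y|\le1$ and $\frac12\le\tau\le1$. Duhamel's formula, started at time $T-\sigma$, gives

$$v(x,t)-(T-t)\le\sigma\,\big[e^{\tau\Delta}(W(\cdot,s)-1)\big](y)+C\sigma^2.$$

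For these $y$ and $\tau$, the heat kernel satisfies

$$(4\pi\tau)^{-n/2}e^{-|y-y'|^2/(4\tau)}\le Ce^{|y'|/2}\,e^{-|y'|^2/4}.$$

By Cauchy–Schwarz, $|e^{\tau\Delta}\psi(y)|\le C\|\psi\|$ for every $\psi\in L^2(\gamma)$. Also $e^{\tau\Delta}H(y)=|y|^2-2n(1-\tau)\le1$. Proposition 5 therefore gives

$$v(x,t)\le T-t+(1+o(1))\frac{\Lambda(\sigma)}{4q}.$$

By the mean value theorem, $\Lambda(\sigma)=\Lambda(|x|^2)+o(T-t)$. Hence $v\le(1+o(1))Z$, and (1) is proved.

**From (1) to (2).** For small $\xi$ and $X=G^{-1}(\xi)$, (4) gives

$$\Big|\frac{d\log G^{-1}(\xi)}{d\log\xi}\Big|=\frac{f(X)G(X)}X\le C.$$

Therefore $|\log u-\log G^{-1}(Z)|\le C|\log(v/Z)|\to0$, which is (2). ∎
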